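\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc Domain wall motions in three-dimensional micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

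\begin{document}
\maketitle

\begin{abstract}
In a hard uniaxial ferromagnet, the magnetic domains are separated by thin walls. We derive the law of motion of curved walls from the full three-dimensional Landau-Lifshitz-Gilbert equation with its nonlocal stray field. For well-prepared data, the wall moves by mean curvature, forced by the external field and by the stray field of the domains. This holds as long as the limit motion is smooth and stays below the Walker breakdown. For time-periodic fields, every nondegenerate periodic solution of the limit law is a limit of exactly time-periodic magnetizations. The wall need not be close to a plane or to an equilibrium.
\end{abstract}

\section{Introduction}
A ferromagnet with a strong easy axis splits into domains, and it responds to an external field mainly by moving the walls between them (see Hubert and Sch\"afer \cite{HS}, Malozemoff and Slonczewski \cite{MS}). The magnetization obeys the Landau-Lifshitz-Gilbert equation (LLG). Domain patterns, however, are usually studied in a much simpler description, where a wall is a surface with a law of motion. A basic task of the mathematical theory is to deduce the second description from the first.

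The known results on moving walls mostly concern flat walls and a reduced stray field. For local models, we refer to the explicit traveling wave in Schryer and Walker \cite{SW} and to the asymptotic analysis in \cite{GLRSS}. The stability of static walls in such models is proved in \cite{CL} and \cite{Carbou}. In thin films, Capella, Melcher, and Otto \cite{CMO} constructed traveling N\'eel walls for small constant fields, and their stability was shown in \cite{CMMP}. Huber \cite{Huber} constructed time-periodic one-dimensional N\'eel walls for small periodic fields and announced a similar result for Bloch walls. A counterpart for the reduced dynamics of \cite{CMO} has recently appeared in \cite{CLMMP}. Curved transition layers with the full stray field were treated by Gu\`es and Sueur \cite{GS}, in a scaling where they do not move.

We consider magnetizations $m:\T\to S^2$ on a flat three-dimensional torus, with energy
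\begin{align*}
 \int_\T d^2|\nabla m|^2+Q\,(1-m_3^2)+|\cH[m]|^2-2h\cdot m\,dx\,,\qquad \cH[m]=-\nabla\Delta^{-1}\dv m\,.
\end{align*}
Here $\cH[m]$ is the stray field and $h=h(x,t)\in\R^3$ is a smooth external field. We take $d^2=\e$ and $Q=1/\e$ with $\e\ll1$. Walls then have width $\e$, and wall energy, stray field energy, and field energy are all of order one. The static limit in this regime was found by Anzellotti, Baldo, and Visintin \cite{ABV}. On the time scale of wall motion, LLG with Gilbert damping $\alpha>0$ reads
\begin{align}
\tag*{$(LLG)_\e$}
 \e\,(\alpha\, m_t+m\times m_t)=P_m\big(\e\Delta m+\e^{-1}m_3e_3+\cH[m]+h\big)\,,\qquad |m|=1\,,
\end{align}
where $P_m\xi=\xi-(\xi\cdot m)m$.

To describe the limit, let $\Gamma_t$ be a surface which separates $\T$ into domains $\Omega_t^\pm$, and let $m_\Gamma=\pm e_3$ in $\Omega^\pm_t$. We write $\nu$ for the unit normal pointing into $\Omega_t^+$, $V$ for the normal velocity, and $\kappa=\dv_\Gamma\nu$. The field acting on the wall is
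\begin{align*}
 \hat h=h+\langle\cH[m_\Gamma]\rangle\,,
\end{align*}
where $\langle\cdot\rangle$ is the mean of the two traces on $\Gamma_t$. In the center of the wall, the magnetization has a direction $e(\varphi)=(\cos\varphi,\sin\varphi,0)$ with $\varphi:\Gamma_t\to\R/2\pi\Z$. We set
\begin{align*}
 W(\varphi)=\frac12\big(\nu\cdot e(\varphi)\big)^2-\frac\pi2\,\hat h\cdot e(\varphi)\,.
\end{align*}
The law of motion is
\begin{align}
\tag*{$(W)$}
 \alpha V=-\kappa-\hat h_3\,,\qquad V=-W'(\varphi)\,,\qquad W''(\varphi)>0\,.
\end{align}
The first equation is a nonlocal mean curvature flow for $\Gamma$ alone. The second is a balance of torques, and the inequality selects its stable branch. If $\nu\perp e_3$ and $\hat h\parallel e_3$, then a wall at rest is a Bloch wall, and the stable branch exists exactly for $|V|<1/2$. Its loss is called the Walker breakdown. Laws of this kind go back to Walker and Slonczewski (see \cite{SW}, \cite{MS}). Podio-Guidugli and Tomassetti \cite{PT} obtained motion by curvature from LLG by formal matched asymptotics. We know of no rigorous derivation.

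Our aim is to give one. Every smooth solution of $(W)$ on $[0,T]$ is the limit of strong solutions of $(LLG)_\e$, which exist on all of $[0,T]$ and converge with rate $\e$ (Theorem \ref{thm:ivp}). If the solution of $(W)$ is time-periodic and nondegenerate, then the solutions of $(LLG)_\e$ can be chosen time-periodic (Theorem \ref{thm:per}). As a consequence, any smooth periodic motion of a wall is produced by a suitable periodic field (Corollary \ref{cor:any}).

We perturb an approximate solution of high order, as de Mottoni and Schatzman \cite{dMS} and Alikakos, Bates, and Chen \cite{ABC} did for scalar phase transitions. In the construction we let the surface depend on $\e$, as in \cite{CCO}. Layer expansions of the stray field were used before in \cite{CFG} and \cite{GS}.

The main difficulty lies in the linearized equation. For the scalar problems, a lower bound for the second variation of the energy suffices (see \cite{dMS}, \cite{Chen}). LLG is not a gradient flow. Its gyromagnetic term couples the position of the wall to the angle $\varphi$, which relaxes at the rate $1/\e$, and the nonlocal operator $\cH$ also enters with the factor $1/\e$. A direct $L^2$-estimate therefore allows growth like $e^{Ct/\e}$. We show that on these two modes the stray field is a local operator plus $\e$ times an operator of order less than two. The modes then solve a parabolic system on $\Gamma$ whose only singular term has a good sign in the $H^1$-energy if $W''>0$.

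Section \ref{sec:wall} treats the wall profile and the law $(W)$. In Section \ref{sec:stray} we describe how $\cH$ acts on functions with a transition layer, and Section \ref{sec:app} uses this to build approximate solutions. The linearization $\cL^\e$ of LLG is estimated in Sections \ref{sec:lin} and \ref{sec:per}. The last section contains the nonlinear argument and the main results.

\paragraph{Notation.} The time set $I$ is either $[0,T]$ or $\R/T\Z$. In the second case all objects are $T$-periodic. We write $|\cdot|_k$ for the norm of $H^k(\Gamma_t)$. The positive constants $c$ and $C$ do not depend on $\e$, which is always assumed to be small. A family of functions is called negligible if each of its derivatives is $O(\e^j)$ for every $j$.

For a vector field $v$ tangent to a map $m$ into $S^2$, that is $v\cdot m=0$, we put
\begin{align*}
 iv=m\times v\,,\qquad D_jv=P_m\partial_jv\,,\qquad D_tv=P_m\partial_tv\,.
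\end{align*}
These derivatives commute with $i$. Repeated indices are summed. By the linearization of an operator at $m$ we mean its derivative in tangent directions, followed by $P_m$.

\section{The wall profile and the law of motion}\label{sec:wall}
\paragraph{Moving surfaces.}
Let $\Gamma=(\Gamma_t)_{t\in I}$ be a smooth family of closed embedded surfaces $\Gamma_t=\partial\Omega_t^+=\partial\Omega_t^-$, not necessarily connected. A dot denotes the time derivative along normal trajectories. We fix a small $\delta>0$ and a smooth function $r$ on $\T\times I$ which is the signed distance in the tube of radius $3\delta$ around $\Gamma_t$ and satisfies $\pm r\ge3\delta$ in the rest of $\Omega_t^\pm$. We also fix a cutoff $\chi=\chi(r)$ with $\chi=1$ for $|r|\le\delta$ and support in $|r|<2\delta$.

Points in the tube are written as $x=s+r\nu$ with $s\in\Gamma_t$, and functions on $\Gamma$ are extended constantly in $r$. In these coordinates we have
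\begin{align}\label{eq:coord}
\begin{split}
 \partial_tf&=\dot f-V\partial_rf+O(|r|\,|\nabla_\Gamma f|)\,,\\
 \Delta f&=\partial_r^2f+\kappa\,\partial_rf+\Delta_\Gamma f+O\big(|r|\,(|\partial_rf|+|\nabla_\Gamma f|+|\nabla_\Gamma^2f|)\big)\,.
\end{split}
\end{align}

We use the following standard facts on transmission problems (see for example \cite[Chapter 4]{McLean}). Let $[u]=u^+-u^-$ be the jump across $\Gamma_t$. One can prescribe $\Delta u$ in $\Omega^\pm_t$ together with $[u]$ and $[\partial_\nu u]$, provided the integrals of $\Delta u$ and $[\partial_\nu u]$ add up to zero. The solution with mean zero is unique, and for $k=0,1,\dots$
\begin{align}\label{eq:trans}
 \sum_\pm\|u\|_{H^{k+2}(\Omega^\pm_t)}\le C\Big(\sum_\pm\|\Delta u\|_{H^k(\Omega_t^\pm)}+|[u]|_{k+3/2}+|[\partial_\nu u]|_{k+1/2}\Big)\,.
\end{align}
A pull-back to a fixed surface shows that $u$ depends smoothly on $t$ and on further parameters, up to the boundary from both sides, if the surface and the data do. In particular, $\hat h$ is smooth.

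\begin{lem}\label{lem:layer}
Let $a:\Gamma_t\to\R^3$, and let $\delta_\Gamma$ be the surface measure of $\Gamma_t$. Then
\begin{align*}
 \cH[a\,\delta_\Gamma]=-(a\cdot\nu)\,\nu\,\delta_\Gamma+\mathcal K[a]\,,\qquad \|\mathcal K[a]\|_{H^{k+1}(\Omega_t^\pm)}\le C|a|_{k+3/2}\,.
\end{align*}
\end{lem}
\begin{proof}
Let $u$ be harmonic in $\Omega_t^\pm$ with $[u]=a\cdot\nu$ and $[\partial_\nu u]=\dv_\Gamma(a-(a\cdot\nu)\nu)$. Define $-\mathcal K[a]$ as its piecewise gradient. In the sense of distributions, $\nabla u=-\mathcal K[a]+(a\cdot\nu)\nu\,\delta_\Gamma$ and $\Delta u=\dv(a\,\delta_\Gamma)$. The bound is \eqref{eq:trans}.
\end{proof}

\paragraph{The wall profile.}
For $y\in\R$ we set
\begin{align*}
 M(y,\varphi)=\sech y\;e(\varphi)+\tanh y\;e_3\,,\qquad E_0(y,\varphi)=-\tanh y\;e(\varphi)+\sech y\;e_3\,.
\end{align*}
The unit field $E_0$ is tangent to $M$, and
\begin{align}\label{eq:modes}
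 D_yE_0=0\,,\qquad \partial_yM=P_Me_3=\sech y\;E_0\,,\qquad \partial_\varphi M=-i\sech y\;E_0\,.
\end{align}
We identify a tangent field $fE_0$ with the complex function $f$; this moving frame is used in \cite{CL}. For fixed values of $\nu$, $V$, $\kappa$, $\hat h$ and for $n:\R\to S^2$, we define
\begin{align*}
 \cN_0(n)&=-P_n(n''+n_3e_3)\,,\\
 \cN_1(n)&=-(\kappa+\alpha V)\,n'-V\,n\times n'-P_n\big(\hat h-(\nu\cdot n)\nu\big)\,.
\end{align*}
By \eqref{eq:modes} we have $\cN_0(M)=0$, and the linearization of $\cN_0$ at $M$ is the complex linear operator
\begin{align*}
 \cL_0=-\partial_y^2+1-2\sech^2y\,.
\end{align*}
We write $\Pi_0f=\frac12\int_\R f\sech y\,dy$.

\begin{lem}\label{lem:L0}
The operator $\cL_0$ on $L^2(\R)$ has the kernel $\C\sech$, and $\cL_0\ge1$ on its orthogonal complement. If $g'$ is a Schwartz function and $\Pi_0g=0$, then $\cL_0f=g$ has a unique bounded solution with $\Pi_0f=0$. Its derivative is a Schwartz function, and $f(\pm\infty)=g(\pm\infty)$.
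\end{lem}
\begin{proof}
With $B=\partial_y+\tanh y$ we have $\cL_0=B^*B$ and $BB^*=1-\partial_y^2$, which gives the first statement. For the second, we subtract from $f$ a smooth function equal to $g(\pm\infty)$ near $\pm\infty$. This reduces the problem to a Schwartz function $g$ orthogonal to the kernel. The $L^2$-solution satisfies $f=(1-\partial_y^2)^{-1}(g+2f\sech^2)$ and is therefore a Schwartz function. Finally, all bounded solutions of $\cL_0f=0$ are multiples of $\sech$.
\end{proof}

Let $F_0=\Pi_0\cN_1(M)$. We define the tangent field $n_1$ and the corrected profile $n^\e$ by
\begin{align*}
 \cL_0n_1=F_0\sech-\cN_1(M)\,,\qquad \Pi_0n_1=0\,,\qquad n^\e=\frac{M+\e n_1}{|M+\e n_1|}\,.
\end{align*}
In the frame $P_{n^\e}E_0/|P_{n^\e}E_0|$, the linearization of $\cN_0+\e\cN_1$ at $n^\e$ has the form $\cL_0+\e\cL_1+O(\e^2)$. Here $\cL_1$ and the remainder are real linear differential operators of first order with bounded coefficients. We only need to know how $\cL_1$ acts within the kernel of $\cL_0$.

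\begin{lem}\label{lem:L1}
The following identities hold:
\begin{enumerate}
\item[(i)] $F_0=-(\alpha V+\kappa+\hat h_3)-i\,(V+W'(\varphi))$.
\item[(ii)] $\Pi_0\cL_1(\psi\sech)=i\,W''(\varphi)\Im\psi+O(|F_0|\,|\psi|)$ for $\psi\in\C$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) follows from \eqref{eq:modes} and
\begin{align*}
 \int_\R\big((\nu\cdot M)\nu-\hat h\big)\cdot\partial_yM\,dy=-2\hat h_3\,,\qquad
 \int_\R\big((\nu\cdot M)\nu-\hat h\big)\cdot\partial_\varphi M\,dy=2W'(\varphi)\,.
\end{align*}
For (ii) we note that, for all $y$ and $\varphi$,
\begin{align*}
 (\cN_0+\e\cN_1)(n^\e)=\e F_0\sech y\;E_0+O(\e^2)\,.
\end{align*}
The operator on the left does not contain $y$ or $\varphi$ explicitly. In our frame we have $\partial_yn^\e=\sech+\e g_1+O(\e^2)$ and $\partial_\varphi n^\e=-i\sech+\e g_2+O(\e^2)$, where $g_1$, $g_2$ and their derivatives are bounded. We differentiate the identity in $y$ and in $\varphi$ and collect the terms of order $\e$:
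\begin{align*}
 \cL_0g_1+\cL_1\sech=O(|F_0|)\,,\qquad \cL_0g_2-\cL_1(i\sech)=\partial_\varphi F_0\,\sech+O(|F_0|)\,.
\end{align*}
Now apply $\Pi_0$ and use $\Pi_0\cL_0=0$ and $\partial_\varphi F_0=-iW''$.
\end{proof}

\paragraph{Linearization of the law of motion.}
By Lemma \ref{lem:L1}, the two equations in $(W)$ say that $F_0=0$. Let $(\Gamma,\varphi)$ solve $(W)$, and displace $\Gamma$ by $\eta q\nu$. We denote the derivative of $\alpha V+\kappa+\hat h_3$ at $\eta=0$ by $\cL_\Gamma q$. In the case $I=\R/T\Z$, we call the solution \emph{nondegenerate} if $\cL_\Gamma q=0$ has no periodic solution other than zero.

\begin{lem}\label{lem:LGamma}
The operator $\cL_\Gamma$ has the following properties:
\begin{enumerate}
\item[(i)] If $I=[0,T]$, then $\cL_\Gamma q=g$, $q(0)=0$ has a smooth solution for every smooth $g$.
\item[(ii)] If $I=\R/T\Z$ and $\lambda$ is large, then $\cL_\Gamma+\lambda:L^2_tH^2\cap H^1_tL^2\to L^2_tL^2$ is an isomorphism. In the nondegenerate case this also holds for $\lambda=0$. Smooth data give smooth solutions.
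\end{enumerate}
\end{lem}
\begin{proof}
The variations of $V$, $\kappa$, and $m_\Gamma$ are $\dot q$, $-\Delta_\Gamma q-|\nabla_\Gamma\nu|^2q$, and $-2qe_3\delta_\Gamma$. By Lemma \ref{lem:layer} we obtain $\cL_\Gamma q=\alpha\dot q-\Delta_\Gamma q+\mathcal Bq$ with
\begin{align*}
 \mathcal Bq=\big(\partial_\nu h_3+\langle\partial_\nu\cH[m_\Gamma]\rangle_3-|\nabla_\Gamma\nu|^2\big)\,q-2\langle\mathcal K[qe_3]\rangle_3\,.
\end{align*}
Thus $|\mathcal Bq|_{k+1/2}\le C|q|_{k+3/2}$. Differentiating the transmission problem gives the same bounds for the time derivatives of $\mathcal B$. Hence $\cL_\Gamma$ is a first order perturbation of the heat operator. The usual energy estimates give (i), the regularity statement, and the invertibility for large $\lambda$. The case $\lambda=0$ follows from the Fredholm alternative.
\end{proof}

\section{The stray field operator $\cH$}\label{sec:stray}
In this section $\Gamma$ is an arbitrary smooth moving surface. It may depend smoothly on finitely many parameters $\eta$ in a small closed ball. These are treated like $t$ and are not displayed, and all estimates are uniform in them.

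A \emph{profile} is a smooth function $u(x,t,y,\e)$ on $\T\times I\times\R\times[0,1]$ such that $\partial_yu$ and all its derivatives decay faster than any power of $|y|$, uniformly in the other variables. We let $\cA$ be the set of all families
\begin{align*}
 u_\e(x,t)=u\big(x,t,r(x,t)/\e,\e\big)+\text{negligible}\,.
\end{align*}
This set is closed under sums, products, composition with smooth functions, and the operators $\e\nabla$, $\e\partial_t$, $\e\partial_\eta$. From now on $y=r/\e$. The \emph{outer} and \emph{inner limits} of an element of $\cA$ are
\begin{align*}
 \bar u(x,t)=\lim_{\e\to0}u_\e(x,t)\quad(x\notin\Gamma_t)\,,\qquad u^\flat(s,t,y)=\lim_{\e\to0}u_\e(s+\e y\nu,t)\,.
\end{align*}
The function $\bar u$ is smooth up to $\Gamma$ from both sides, $\partial_yu^\flat$ is a smooth family of Schwartz functions, and the traces of $\bar u$ equal $u^\flat(\pm\infty)$. We call any pair with these properties compatible. The limits of $\e\nabla u_\e$ are $0$ and $\nu\,\partial_yu^\flat$. In the tube we have
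\begin{align}\label{eq:inner}
 u_\e=u^\flat+O\big(\e(1+|y|)\big)\,,
\end{align}
and all derivatives of $u_\e$ along $\Gamma$ at fixed $r$ are bounded.

\begin{lem}\label{lem:A}
Every compatible pair is the pair of limits of an element of $\cA$. An element of $\cA$ whose limits both vanish belongs to $\e\cA$.
\end{lem}
\begin{proof}
Fix, once and for all, a smooth $\theta(y)$ with $\theta=0$ for $y\le-1$ and $\theta=1$ for $y\ge1$. Given a compatible pair, we extend $\bar u|_{\Omega^\pm}$ to smooth functions $\bar u^\pm$ on $\T\times I$ and take
\begin{align}\label{eq:lift}
 \theta\,\bar u^+(x)+(1-\theta)\,\bar u^-(x)+\chi(r)\big(u^\flat(s,y)-\theta\,\bar u^+(s)-(1-\theta)\,\bar u^-(s)\big)\,.
\end{align}
For the second statement, we may assume that the profile does not depend on $\e$. We write it as $\theta u^++(1-\theta)u^-+\tilde u$, where $u^\pm$ do not depend on $y$ and $\tilde u$ decays rapidly. Since $u^\pm=0$ in $\Omega^\pm$, these functions vanish to infinite order on $\Gamma$, and the first two terms are negligible. Moreover, $\tilde u=0$ for $x\in\Gamma_t$. Hence $\tilde u=r\tilde u_1=\e y\tilde u_1$ with a rapidly decaying profile $\tilde u_1$.
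\end{proof}
A different choice of the extensions, of $\delta$, or of $\chi$ changes \eqref{eq:lift} only by a negligible family.

\begin{lem}\label{lem:H}
If $f\in\cA$ is a vector field, then $\cH[f]\in\cA$, with outer limit $\cH[\bar f]$ and inner limit
\begin{align*}
 \cH[f]^\flat=\langle\cH[\bar f]\rangle-\big(\nu\cdot(f^\flat-\langle\bar f\rangle)\big)\,\nu\,.
\end{align*}
\end{lem}
\begin{proof}
We start from the Helmholtz decomposition $\bar f=\nabla\bar U+\curl\bar B+b(t)$, where $\bar U=\Delta^{-1}\dv\bar f$ and $\bar B=-\Delta^{-1}\curl\bar f$. Both potentials solve transmission problems without a jump in the function, so they are continuous and piecewise smooth. We put $U=\theta\bar U^++(1-\theta)\bar U^-$ and define $B$ in the same way. Since $\bar U^+-\bar U^-=ra$ with a smooth function $a$, we have
\begin{align*}
 \nabla U=\theta\nabla\bar U^++(1-\theta)\nabla\bar U^-+y\,\theta'(y)\,a\nabla r\in\cA\,,
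\end{align*}
and likewise $\curl B\in\cA$. The field $g=f-\nabla U-\curl B-b$ has outer limit zero.

Let $G=\chi(r)\int_0^yg^\flat\,dy'$. We add $\e\,\nu\cdot G$ to $U$ and $-\e\,\nu\times G$ to $B$. This keeps the outer limit of $\nabla U+\curl B$ and adds $(\nu\cdot g^\flat)\nu-\nu\times(\nu\times g^\flat)=g^\flat$ to the inner limit. For the new potentials, Lemma \ref{lem:A} gives
\begin{align*}
 f=\nabla U+\curl B+b+\e f_1\,,\quad f_1\in\cA\,,\qquad\text{hence}\qquad \cH[f]=-\nabla U+\e\cH[f_1]\,.
\end{align*}
By iteration, $\cH[f]=-\sum_{k<N}\e^k\nabla U_k+\e^N\cH[f_N]$ with $\nabla U_k,f_N\in\cA$. The operator $\cH$ is bounded on $L^2$ and commutes with all derivatives, so the last term is $O(\e^{N-j-2})$ in $C^j$. By Borel's lemma, the series has an asymptotic sum in $\cA$, and this sum differs from $\cH[f]$ by a negligible family. Thus $\cH[f]\in\cA$, with outer limit $-\nabla\bar U$.

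Finally, we take inner limits in $\e\curl\cH[f]=0$ and $\e\dv(\cH[f]+f)=0$. They show that $\cH[f]^\flat+(\nu\cdot f^\flat)\nu$ does not depend on $y$. It therefore equals the mean of its values at $\pm\infty$.
\end{proof}

\section{Approximate solutions}\label{sec:app}
We write $(LLG)_\e$ as $R(m)=0$, where
\begin{align*}
 R(m)=\e^2(\alpha\,m_t+m\times m_t)-P_m\big(\e^2\Delta m+m_3e_3+\e\cH[m]+\e h\big)\,.
\end{align*}
For an arbitrary moving surface, this equation can be solved up to an error in the kernel of $\cL_0$. If $F$ is a complex function on $\Gamma$, we set $Z[F]=\chi(r)\sech y\,(\Re F\,E_0+\Im F\,M\times E_0)$.

\begin{lem}\label{lem:exp}
Let $\Gamma$ and $\varphi$ be smooth, possibly with parameters $\eta$, and let $N\ge1$. Then there are $m\in\cA$ with $|m|=1$, $\bar m=m_\Gamma$, $m^\flat=M$, and smooth functions $F_0,\dots,F_{N-1}:\Gamma\to\C$ such that
\begin{align}\label{eq:exp}
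 R(m)-\e P_mZ[F^\e]\in\e^{N+1}\cA\,,\qquad F^\e=\sum_{j<N}\e^jF_j\,.
\end{align}
The function $F_0$ is the one in Lemma \ref{lem:L1}. In the tube we have $m=n^\e+O(\e^2(1+|y|))$, and the same holds for the $y$-derivatives. For each value of $\eta$, the corresponding pair $(\Gamma,\varphi)$ determines the $F_j$, and it determines $m$ up to a negligible family.
\end{lem}
\begin{proof}
We begin with $F^\e=0$ and with the normalization $m$ of $\chi(r)\sech y\,e(\varphi)+\tanh y\,e_3$. By Lemma \ref{lem:H}, the inner limit of $h+\cH[m]$ is $\hat h-(\nu\cdot M)\nu$. From \eqref{eq:coord} and $\cN_0(M)=0$ we get $R(m)=\e g$ with $g\in\cA$ and $g^\flat=\cN_1(M)$.

Suppose now that $R(m)-\e P_mZ[F^\e]=\e^kg$ with $g\in\cA$ and $k\ge1$. Since $g\cdot m=0$, we have $\bar g\perp e_3$ and $g^\flat\perp M$. We define
\begin{align*}
 F_{k-1}=\Pi_0g^\flat\,,\qquad \bar u=-\bar g\,,\qquad \cL_0u^\flat=F_{k-1}\sech-g^\flat\,,\qquad\Pi_0u^\flat=0\,.
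\end{align*}
The pair $(\bar u,u^\flat)$ is compatible by Lemma \ref{lem:L0}, and we let $u\in\cA$ be given by \eqref{eq:lift}. We replace $m$ by $(m+\e^ku)/|m+\e^ku|$ and $F^\e$ by $F^\e+\e^{k-1}F_{k-1}$.

By Lemma \ref{lem:H}, the change of $R(m)$ lies in $\e^k\cA$. Modulo $\e^{k+1}\cA$, only the term $-P_m(\e^2\Delta m+m_3e_3)$ contributes to it. After division by $\e^k$, the change thus has the outer limit $\bar u$ and the inner limit $\cL_0u^\flat$. The change of $\e P_mZ[F^\e]$, divided by $\e^k$, has the limits $0$ and $F_{k-1}\sech$. By Lemma \ref{lem:A}, the new error lies in $\e^{k+1}\cA$. After $N$ steps we reach \eqref{eq:exp}.

In the first step we have $u^\flat=n_1$, so the comparison with $n^\e$ follows from \eqref{eq:inner}. The last statement follows from the remark after Lemma \ref{lem:A}.
\end{proof}

Next we remove $F^\e$ by a small change of the surface and of the angle.

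\begin{lem}\label{lem:app}
Let $(\Gamma,\varphi)$ be a smooth solution of $(W)$, nondegenerate if $I=\R/T\Z$, and let $N\ge2$. Then there are smooth real functions $q_k$, $\varphi_k$ on $\Gamma$ such that the pair
\begin{align}\label{eq:Geps}
 \Gamma_t^\e=\Big\{s+\sum_{k=1}^{N-1}\e^kq_k\nu\ \Big|\ s\in\Gamma_t\Big\}\,,\qquad \varphi^\e=\varphi+\sum_{k=1}^{N-1}\e^k\varphi_k
\end{align}
satisfies $F^\e=O(\e^N)$ in every $C^j$. The corresponding map $m^a$ from Lemma \ref{lem:exp} satisfies
\begin{align}\label{eq:res}
 \|m^a\|_{C^j(\T\times I)}\le C\e^{-j}\,,\qquad \|R(m^a)\|_{C^j(\T\times I)}\le C\e^{N+1-j}\,.
\end{align}
\end{lem}
\begin{proof}
For any choice of $q_k$ and $\varphi_k$, we replace $\e^k$ in \eqref{eq:Geps} by independent parameters $\eta_k$, apply Lemma \ref{lem:exp}, and pull the $F_j$ back to $\Gamma$. They are smooth in $\eta$, and $F_0=0$ at $\eta=0$. Now we put $\eta_k=\e^k$ and expand $F^\e$ in powers of $\e$. For $1\le k<N$, the coefficient of $\e^k$ is the sum of
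\begin{align}\label{eq:dF}
 \partial_{\eta_k}F_0|_{\eta=0}=-\cL_\Gamma q_k-i\big(W''(\varphi)\,\varphi_k+\text{a term determined by }q_k\big)
\end{align}
and of derivatives of the $F_j$ in $\eta_1,\dots,\eta_{k-1}$ only. By the last statement of Lemma \ref{lem:exp}, the latter are determined by the $q_l$ and $\varphi_l$ with $l<k$. We can thus make the coefficients vanish one after the other. The real part is solved for $q_k$ by Lemma \ref{lem:LGamma}, and the imaginary part is solved for $\varphi_k$ because $W''>0$. The bounds \eqref{eq:res} follow from $m\in\cA$ and \eqref{eq:exp}, which are uniform in $\eta$.
\end{proof}

\section{The linear operator $\cL^\e$}\label{sec:lin}
Throughout this section $m=m^a$, and $\Gamma$, $\varphi$, $r$, $\nu$, $V$, $\kappa$ refer to the corrected pair \eqref{eq:Geps}. For this pair we have $F_0=O(\e)$, and the function $\omega=W''(\varphi)$ satisfies $\omega\ge c$. The linearization of $\e^{-2}R$ at $m$ is
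\begin{align*}
 \cL^\e v&=(\alpha+i)D_tv-D_jD_jv+\e^{-2}\,\mathcal Uv-\e^{-1}P_m\cH[v]\,,\\
 \mathcal Uv&=\big(m_3^2-\e^2|\nabla m|^2+\e\,(h+\cH[m])\cdot m\big)v+\e^2(v\cdot\partial_jm)\,\partial_jm-v_3P_me_3\,.
\end{align*}
We apply it to tangent fields in the space
\begin{align*}
 X=L^2(I,H^4(\T))\cap H^1(I,H^2(\T))\subset C(I,H^3(\T))\,.
\end{align*}
By \eqref{eq:modes} and Lemma \ref{lem:A}, the matrix $(\mathcal U-1+2\sech^2y)P_m$ belongs to $\e\cA$.

In the tube we use the frame $E=P_mE_0/|P_mE_0|$ and write $D_jE=iA_jE$ and $D_tE=iA_tE$. Both limits of $\e A_j$ and of $\e A_t$ vanish because $D_yE_0=0$. The proof of Lemma \ref{lem:A} is local, so $A_j$ and $A_t$ are of class $\cA$ in the tube. In particular, they are bounded. We also separate the local part of the stray field in the tube by
\begin{align*}
 \cH[v]=-(\nu\cdot v)\nu+\cH_*[v]\,.
\end{align*}

\begin{lem}\label{lem:form}
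If $v=fE$ in the tube, then we have there
\begin{align*}
 \cL^\e v=\Big((\alpha+i)\dot f-\Delta_\Gamma f+\e^{-2}\cL_0f+\e^{-1}\cL_1f+\rho(f)\Big)E-\e^{-1}P_m\cH_*[v]\,,
\end{align*}
where $|\rho(f)|\le C(1+|y|)\big(|f|+|\partial_yf|+|\nabla_\Gamma f|+\e|\nabla_\Gamma^2f|\big)$.
\end{lem}
\begin{proof}
We insert \eqref{eq:coord} with $r=\e y$. Its error terms can be put into $\rho$. So can all terms which contain a derivative of $m$ or $E$ along $\Gamma$ or a dot derivative of $E$, since these derivatives are bounded. Apart from $(\alpha+i)\dot f-\Delta_\Gamma f$ and the term with $\cH_*$, what remains is $\e^{-2}$ times
\begin{align*}
 &-D_yD_yv+\big(m_3^2-|\partial_ym|^2\big)v+(v\cdot\partial_ym)\,\partial_ym-v_3P_me_3\\
 &\qquad-\e\big(\kappa+(\alpha+i)V\big)D_yv+\e\big((h+\cH[m])\cdot m\big)v+\e\,(\nu\cdot v)P_m\nu\,.
\end{align*}
We write this in the frame $E$, and replace $m$ by $n^\e$ and $h+\cH[m]$ by $\hat h-(\nu\cdot n^\e)\nu$. By Lemmas \ref{lem:H} and \ref{lem:exp} and by \eqref{eq:inner}, the coefficients of $f$ and $\partial_yf$ change by $O(\e^2(1+|y|))$. The result is the linearization of $\cN_0+\e\cN_1$ at $n^\e$, which is $\cL_0+\e\cL_1+O(\e^2)$.
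\end{proof}

We now split off the two modes of the wall on each normal line. Let $\sigma=\chi(r)\sech y$. For a tangent field $v$ with $v=fE$ in the tube, we define
\begin{align*}
 \Pi v=\frac{\int f\sigma\,dy}{\int\sigma^2\,dy}\,,\qquad \psi=q+ip=\Pi v\,,\qquad z=\psi\sigma E\,,\qquad w=v-z\,.
\end{align*}
Then $\Pi w=0$. By \eqref{eq:modes}, the real functions $q$ and $p$ describe a translation and a rotation of the profile. We use the norms
\begin{align*}
 \|v\|=\e^{-1/2}\|v\|_{L^2(\T)}\,,\qquad \tn w=\e^{-1}\|w\|+\|Dw\|+\e\|D^2w\|\,,
\end{align*}
and write $(\cdot,\cdot)$ for the real scalar product belonging to $\|\cdot\|$. In the tube, $\|\cdot\|$ is equivalent to the norm of $L^2(ds\,dy)$. Hence $|\Pi v|_0\le C\|v\|$ and $\|z\|\le C|\psi|_0$.

\begin{lem}\label{lem:proj}
The following estimates hold:
\begin{enumerate}
\item[(i)] $\big|\Pi\cL^\e z-\big((\alpha+i)\dot\psi-\Delta_\Gamma\psi+i\e^{-1}\omega p\big)\big|_0\le C\big(|\psi|_{3/2}+\e|\psi|_2\big)$
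\item[(ii)] $\big\|\cL^\e z-\big((\alpha+i)\dot\psi-\Delta_\Gamma\psi\big)\sigma E\big\|\le C\big(\e^{-1}|\psi|_0+|\psi|_2\big)$
\item[(iii)] $|\Pi\cL^\e w|_0\le C\tn w$
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma \ref{lem:form} and the fact that $\cL_0\sigma$ and $\sigma-\sech$ are exponentially small in $1/\e$. Statement (ii) then follows from the $L^2$-boundedness of $\cH$.

For (iii), note that $\Pi$ commutes with the dot derivative and with $\Delta_\Gamma$, so these two terms drop out. In the term with $\cL_0$, we move $\cL_0$ onto $\sigma$. All other terms are bounded by $C\tn w$, by the Cauchy-Schwarz inequality in $y$ and the $L^2$-boundedness of $\cH$.

In (i), the term with $\cL_1$ gives $i\e^{-1}\omega p+O(|\psi|)$ by Lemma \ref{lem:L1} and $F_0=O(\e)$. The term with $\rho$ is bounded by $C(|\psi|_1+\e|\psi|_2)$. It remains to gain a factor $\e$ in $\cH_*[z]$. Let $S_r$ be the parallel surface at signed distance $r$, and let $\mathcal K_r$ be the operator of Lemma \ref{lem:layer} for $S_r$. The coarea formula gives $z=\int z\,\delta_{S_r}\,dr$, and therefore
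\begin{align*}
 \cH_*[z]=\int_{-2\delta}^{2\delta}\mathcal K_r[z|_{S_r}]\,dr\,.
\end{align*}
The derivatives of $E$ along $S_r$ are bounded. Hence the integrand has $H^1$-norm at most $C\sigma(r)|\psi|_{3/2}$ on each side of $S_r$. By the trace theorem, the same bound holds for its norm in $L^2(S_{r'})$, uniformly for $|r'|<2\delta$ with $r'\ne r$. Since $\int\sigma\,dr\le\pi\e$, we conclude
\begin{align*}
 \sup_{|r'|<2\delta}\|\cH_*[z]\|_{L^2(S_{r'})}\le C\e\,|\psi|_{3/2}\,.
\end{align*}
This gives $\e^{-1}|\Pi P_m\cH_*[z]|_0\le C|\psi|_{3/2}$.
\end{proof}

The part $w$ is damped at the rate $\e^{-2}$.

\begin{lem}\label{lem:w}
There is a constant $\Lambda>0$ such that $\cE_1=\Lambda\|w\|^2+\e^2\|Dw\|^2$ satisfies
\begin{align*}
 \frac{d}{dt}\cE_1+c\,\tn w^2\le C\e^2\|\cL^\e w\|^2\,.
\end{align*}
\end{lem}
\begin{proof}
Let $L=-D_jD_j+\e^{-2}(1-2\sech^2y)$. We first prove
\begin{align}\label{eq:gap}
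 (Lw,w)\ge c\,\big(\|Dw\|^2+\e^{-2}\|w\|^2\big)\,.
\end{align}
Choose smooth functions of $r$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|r|\le\delta$ and $\chi_1=0$ for $|r|\ge2\delta$. Then
\begin{align*}
 (Lw,w)\ge(L\chi_1w,\chi_1w)+(L\chi_2w,\chi_2w)-C\|w\|^2\,,
\end{align*}
and the second term on the right is at least $\frac12\e^{-2}\|\chi_2w\|^2$.

In the tube we write $w=fE$ and $dx=J\,ds\,dr$ with $J=1+O(|r|)$, and we set $\tilde f=\chi_1\sqrt J\,f$. From $\Pi w=0$ we get $|\Pi_0\tilde f|\le C\e\|f\|_{L^2(dy)}$ on each normal line. We drop the derivatives along $\Gamma$, use the boundedness of $A_j$, and apply Lemma \ref{lem:L0} to $\tilde f$. This yields
\begin{align*}
 (L\chi_1w,\chi_1w)\ge\e^{-2}\|\chi_1w\|^2-C\|w\|\big(\|w\|+\|Dw\|\big)\,.
\end{align*}
Thus $(Lw,w)\ge\frac12\e^{-2}\|w\|^2-C\|w\|(\|w\|+\|Dw\|)$. We also have $(Lw,w)\ge\|Dw\|^2-\e^{-2}\|w\|^2$. Adding these two bounds with the weights $3/4$ and $1/4$ proves \eqref{eq:gap}.

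Now let $g=(\alpha+i)D_tw+Lw$, so that $\|g\|\le\|\cL^\e w\|+C\e^{-1}\|w\|$. We have $D_tw=(\alpha+i)^{-1}(g-Lw)$, and $a=\Re(\alpha+i)^{-1}$ is positive. Since $L$ is symmetric and commutes with $i$, we have $(iLw,w)=0$. We test the equation with $w$ and with $-D_jD_jw$. As $[D_t,D_j]=O(\e^{-2})$, we obtain
\begin{align*}
 \frac12\frac d{dt}\|w\|^2+a\,(Lw,w)&\le\|g\|\,\|w\|\,,\\
 \frac d{dt}\|Dw\|^2+a\,\|D_jD_jw\|^2&\le C\big(\|g\|^2+\e^{-2}\|Dw\|^2+\e^{-4}\|w\|^2\big)\,.
\end{align*}
Elliptic regularity and \eqref{eq:res} give $\|D^2w\|\le C(\|D_jD_jw\|+\e^{-1}\|Dw\|+\e^{-2}\|w\|)$. We add $\e^2$ times the second inequality to a large multiple of the first. With \eqref{eq:gap} we arrive at
\begin{align*}
 \frac d{dt}\cE_1+c\,\tn w^2\le C\e^2\|g\|^2\le C\e^2\|\cL^\e w\|^2+C\e^2\tn w^2\,,
\end{align*}
and the last term is absorbed.
\end{proof}

We come to the central estimate. For use in the periodic problem, we include an artificial restoring force and set
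\begin{align*}
 \cL^\e_\lambda v=\cL^\e v+\lambda\,q\,\sigma E\,,\qquad\lambda\ge0\,.
\end{align*}
We define
\begin{align*}
 \cE_2=\int_{\Gamma_t}|\nabla_\Gamma\psi|^2+(1+\lambda)q^2+\e^{-1}\omega p^2\,ds\,,\qquad
 \cD=|\dot\psi|_0^2+|\psi|_2^2+\lambda^2|q|_0^2+\e^{-2}|p|_0^2\,.
\end{align*}

\begin{lem}\label{lem:main}
There is a constant $\Lambda'>0$ such that $\cE=\Lambda'\cE_1+\cE_2$ satisfies
\begin{align*}
 \frac d{dt}\cE+c\,\big(\cD+\tn w^2\big)\le C\big(\|\cL_\lambda^\e v\|^2+(1+\lambda)|q|_0^2\big)\,.
\end{align*}
All constants are independent of $\e$ and $\lambda$.
\end{lem}
\begin{proof}
Let $g=\cL^\e_\lambda v$ and
\begin{align}\label{eq:psi}
 G=(\alpha+i)\dot\psi-\Delta_\Gamma\psi+\lambda q+i\e^{-1}\omega p\,.
\end{align}
Statements (i) and (iii) of Lemma \ref{lem:proj} give
\begin{align}\label{eq:G}
 |G|_0\le C\big(\|g\|+|\psi|_{3/2}+\e|\psi|_2+\tn w\big)\,.
\end{align}
Statement (ii) gives $\|\cL^\e w\|\le C(\|g\|+|G|_0+\e^{-1}|\psi|_0+|\psi|_2)$. We insert both bounds into Lemma \ref{lem:w} and absorb the term $C\e^2\tn w^2$:
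\begin{align}\label{eq:E1}
 \frac d{dt}\cE_1+c\,\tn w^2\le C\big(\|g\|^2+|\psi|_0^2+\e^2|\psi|_2^2\big)\,.
\end{align}

Next we multiply \eqref{eq:psi} by the complex conjugate of $\dot\psi$, take real parts, and integrate over $\Gamma_t$. The singular term becomes $\e^{-1}\omega p\dot p$. The time derivatives of the metric and of $\omega$ are bounded, and $\omega\ge c$. Hence
\begin{align*}
 \frac d{dt}\cE_2+\alpha|\dot\psi|_0^2\le C\big(|G|_0^2+\cE_2\big)\,.
\end{align*}
By \eqref{eq:psi}, both $-\Delta_\Gamma q+\lambda q$ and $-\Delta_\Gamma p+\e^{-1}\omega p$ have $L^2$-norm at most $C(|G|_0+|\dot\psi|_0)$. Testing with $q$ and $p$, we get the same bound for $\lambda|q|_0$ and $\e^{-1}|p|_0$, and then for $|\Delta_\Gamma\psi|_0$. Therefore
\begin{align}\label{eq:E2}
 \frac d{dt}\cE_2+c\,\cD\le C\big(|G|_0^2+\cE_2\big)\,.
\end{align}

We insert \eqref{eq:G} into \eqref{eq:E2} and add a multiple of \eqref{eq:E1} which is large enough to absorb $\tn w^2$. The right hand side is then at most $C(\|g\|^2+|\psi|_{3/2}^2+\e^2|\psi|_2^2+\cE_2)$. For any $\tau>0$ and all small $\e$, interpolation shows
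\begin{align*}
 |\psi|_{3/2}^2+\e^2|\psi|_2^2+\cE_2\le\tau\,\cD+C_\tau(1+\lambda)|q|_0^2\,.
\end{align*}
A small choice of $\tau$ completes the proof.
\end{proof}

For $\lambda=0$ we have $\|v\|^2+|q|_0^2\le C\cE$, and Gronwall's inequality gives the following bound.

\begin{corollary}\label{cor:ivp}
If $I=[0,T]$, then $\sup_t\|v\|^2\le C\,\cE(0)+C\int_0^T\|\cL^\e v\|^2\,dt$.
\end{corollary}

\section{The periodic problem for $\cL^\e$}\label{sec:per}
In the periodic case, the term $|q|_0^2$ in Lemma \ref{lem:main} has to be removed by means of the nondegeneracy. For this we must relate $\cL^\e$ to $\cL_\Gamma$. We do so by differentiating the approximate solutions with respect to the surface, which avoids computing the terms of order one in $\cL^\e$.

In this section $I=\R/T\Z$, and $(\Gamma,\varphi)$ is again the nondegenerate solution of $(W)$. Functions on $\Gamma^\e$ and on $\Gamma$ are identified through \eqref{eq:Geps}.

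\begin{lem}\label{lem:test}
For every smooth real function $\tilde q$ on $\Gamma$, there are smooth fields $\tilde v_\e$ tangent to $m^a$ such that, uniformly in space and time,
\begin{align*}
 \tilde v_\e=\tilde q\,\sigma E+O(\e)\,,\qquad \cL^\e\tilde v_\e=(\cL_\Gamma\tilde q)\,\sigma E+O(\e)\,.
\end{align*}
\end{lem}
\begin{proof}
We add one more parameter $\eta_0$ to the family in the proof of Lemma \ref{lem:app}. It displaces the surface by $\eta_0\tilde q\nu$ and changes the angle by $\eta_0\tilde\varphi$. By \eqref{eq:dF} we can choose $\tilde\varphi$ such that $\partial_{\eta_0}F_0=-\cL_\Gamma\tilde q$ at $\eta=0$. Let $m$ be given by Lemma \ref{lem:exp} for the enlarged family.

We evaluate everything at $\eta_0=0$ and $\eta_k=\e^k$. There $m=m^a$ up to a negligible family, $F^\e=O(\e^N)$, and $\partial_{\eta_0}F^\e=-\cL_\Gamma\tilde q+O(\e)$. We set $\tilde v_\e=-\e P_{m^a}\partial_{\eta_0}m$. Since $\partial_{\eta_0}r=-\tilde q+O(\e)$ on $\Gamma^\e$, the first identity follows from \eqref{eq:modes} and Lemma \ref{lem:A}. Differentiation of \eqref{eq:exp} in $\eta_0$ gives
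\begin{align*}
 \cL^\e\tilde v_\e=-P_{m^a}Z[\partial_{\eta_0}F^\e]+O(\e^{N-1})\,,
\end{align*}
which implies the second identity because $N\ge2$.
\end{proof}

\begin{lem}\label{lem:per}
All periodic tangent fields $v\in X$ satisfy $\int_I\|v\|^2\,dt\le C\int_I\|\cL^\e v\|^2\,dt$.
\end{lem}
\begin{proof}
We integrate Lemma \ref{lem:main} over one period. For $\lambda=0$ we obtain
\begin{align}\label{eq:p0}
 \int_I|\dot\psi|_0^2+|\psi|_2^2+\tn w^2\,dt\le C\int_I\|\cL^\e v\|^2+|q|_0^2\,dt\,.
\end{align}
We also fix $\lambda$ so large that Lemma \ref{lem:LGamma} (ii) applies and that the term $\lambda^2|q|_0^2$ in $\cD$ absorbs $(1+\lambda)|q|_0^2$. Then
\begin{align}\label{eq:pl}
 \int_I|q|_0^2\,dt\le C\int_I\|\cL_\lambda^\e v\|^2\,dt\,.
\end{align}
In view of \eqref{eq:p0}, it suffices to prove \eqref{eq:pl} with $\cL^\e$ in place of $\cL_\lambda^\e$.

If this fails, there are fields $v_\e$ along a sequence $\e\to0$ with $\int_I|q_\e|_0^2\,dt=1$ and $\int_I\|\cL^\e v_\e\|^2dt\to0$. By \eqref{eq:p0}, the $q_\e$ are bounded in $H^1$ with respect to space and time. A subsequence converges in $L^2_tL^2$ to some $q\ne0$.

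Let $\tilde q$ be smooth. A uniform error $O(\e)$ is $O(\e^{1/2})$ in the norm $\|\cdot\|$. In this norm, Lemma \ref{lem:test} therefore gives
\begin{align*}
 \cL_\lambda^\e(v_\e-\tilde v_\e)=\cL^\e v_\e+\big(\lambda q_\e-(\cL_\Gamma+\lambda)\tilde q\big)\sigma E+O(\e^{1/2})\,.
\end{align*}
We apply \eqref{eq:pl} to $v_\e-\tilde v_\e$ and pass to the limit:
\begin{align*}
 \|q-\tilde q\|_{L^2_tL^2}\le C\,\|\lambda q-(\cL_\Gamma+\lambda)\tilde q\|_{L^2_tL^2}\,.
\end{align*}
Now take $\tilde q=(\cL_\Gamma+\lambda)^{-1}g_j$ with smooth $g_j\to\lambda q$ in $L^2_tL^2$. It follows that $q=\lambda(\cL_\Gamma+\lambda)^{-1}q$. Hence $\cL_\Gamma q=0$, which contradicts the nondegeneracy.
\end{proof}

\section{The perturbation argument}
We treat both choices of $I$ together. If $I=\R/T\Z$, the initial condition and all terms with $v_0$ are to be omitted. Let $Y=L^2(I,H^2(\T))$, and let $X_a$ and $Y_a$ be the subspaces of $X$ and $Y$ which consist of the fields tangent to $m^a$. Below, $\ell$ denotes exponents which do not depend on the order $N$ of the approximation. The constants $C$ may depend on $N$.

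\begin{lem}\label{lem:inv}
For $g\in Y_a$ and $v_0\in H^3$ tangent to $m^a(0)$, the problem $\cL^\e v=g$, $v(0)=v_0$ has a unique solution $v\in X_a$, and
\begin{align*}
 \|v\|_X\le C\e^{-\ell}\big(\|g\|_Y+\|v_0\|_{H^3}\big)\,.
\end{align*}
\end{lem}
\begin{proof}
Let $\mathsf A\xi=(\alpha\xi-m^a\times\xi)/(1+\alpha^2)$, so that $\mathsf A\xi\cdot\xi\ge c|\xi|^2$ for $\xi\in\R^3$. We differentiate $v\cdot m^a=0$ to express the normal parts of $v_t$ and $\Delta v$ by terms of lower order. The equation becomes
\begin{align*}
 v_t=\mathsf A\Delta v+\mathsf B_j\partial_jv+\mathsf Cv+\mathsf C'\cH[v]+\mathsf Ag\,.
\end{align*}
By \eqref{eq:res}, the derivatives of order $j$ of all coefficients are $O(\e^{-j-2})$. The $H^3$-energy estimate gives
\begin{align*}
 \frac d{dt}\|v\|_{H^3}^2+c\,\|v\|_{H^4}^2\le C\e^{-\ell}\big(\|v\|_{H^3}+\|g\|_{H^2}\big)\|v\|_{H^4}\,.
\end{align*}
We interpolate $H^3$ between $L^2$ and $H^4$, integrate over $I$, and bound $v_t$ by the equation. With a larger $\ell$ we get
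\begin{align*}
 \|v\|_X\le C\e^{-\ell}\big(\|v\|_{L^2(\T\times I)}+\|g\|_Y+\|v_0\|_{H^3}\big)\,.
\end{align*}
The first term on the right is estimated by Lemma \ref{lem:per}, or by Corollary \ref{cor:ivp} and $\cE(0)\le C\e^{-\ell}\|v_0\|_{H^3}^2$. This proves the bound and the uniqueness.

For fixed $\e$, we have a strongly parabolic linear system in a smooth vector bundle, perturbed by the bounded operator $\cH$. Its initial value problem is solvable. In the periodic case, the period map is compact by parabolic smoothing, so uniqueness implies existence.
\end{proof}

\begin{lem}\label{lem:fix}
Let $N$ be large enough, and let $v_0$ be tangent to $m^a(0)$ with $\|v_0\|_{H^3}\le\e^{N-3}$. For small $\e$ there is $v\in X_a$ with $v(0)=v_0$ and $\|v\|_X\le C\e$ such that
\begin{align*}
 m=\frac{m^a+v}{\sqrt{1+|v|^2}}
\end{align*}
solves $(LLG)_\e$.
\end{lem}
\begin{proof}
We have $|m|=1$, $m\cdot m^a>0$, and $R(m)\cdot m=0$. Thus $R(m)=0$ is equivalent to $\e^{-2}P_{m^a}R(m)=0$. We write this as
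\begin{align*}
 \cL^\e v=-\e^{-2}R(m^a)-\mathcal Q(v)\,,
\end{align*}
where $\mathcal Q$ vanishes to second order at $v=0$. The space $X$ is a Banach algebra, and multiplication is bounded from $X\times Y$ to $Y$. The expression $R(m)$ is a polynomial in $m$ and is affine in $m_t$, $\Delta m$, and $\cH[m]$. After enlarging $\ell$, we therefore have on a fixed small ball of $X_a$
\begin{align*}
 \|\mathcal Q(v)-\mathcal Q(v')\|_Y\le C\e^{-\ell}\big(\|v\|_X+\|v'\|_X\big)\|v-v'\|_X\,.
\end{align*}
Moreover, $\|\e^{-2}R(m^a)\|_Y\le C\e^{N-3}$ by \eqref{eq:res}.

We choose $N\ge3\ell+4$ and invert $\cL^\e$ by Lemma \ref{lem:inv}. On a ball of radius $C'\e^{N-3-\ell}$, the resulting fixed point map has Lipschitz constant $O(\e^{N-3-3\ell})=O(\e)$. For large $C'$ and small $\e$ it maps this ball into itself, and its fixed point is the required $v$.
\end{proof}

We can now state the main results. We fix $N$ as in Lemma \ref{lem:fix}. The pair $(\Gamma^\e,\varphi^\e)$ from \eqref{eq:Geps} differs from $(\Gamma,\varphi)$ by $O(\e)$ in every $C^j$. Let $r^\e$ be the signed distance from $\Gamma_t^\e$. We set $M^\e=M(r^\e/\e,\varphi^\e)$ in the tube around $\Gamma_t^\e$ and $M^\e=m_\Gamma$ outside.

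\begin{theorem}\label{thm:ivp}
Let $\alpha>0$, let $h:\T\times[0,T]\to\R^3$ be smooth, and let $(\Gamma,\varphi)$ be a smooth solution of $(W)$ on $[0,T]$. Then for all small $\e$ there is a smooth map $m_0^\e:\T\to S^2$ with the following property. For every $m_0\in H^3(\T,S^2)$ with $\|m_0-m_0^\e\|_{H^3}\le\e^N$, the equation $(LLG)_\e$ has a unique solution $m\in X$ on $[0,T]$ with $m(0)=m_0$, and
\begin{align}\label{eq:conv}
 \sup_{x,t}|m-M^\e|\le C\e\,,\qquad \sup_t\|m-m_\Gamma\|_{L^1(\T)}\le C\e\,.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:per}
Let $\alpha>0$, let $h$ be smooth and $T$-periodic, and let $(\Gamma,\varphi)$ be a smooth nondegenerate $T$-periodic solution of $(W)$. Then for all small $\e$ the equation $(LLG)_\e$ with the same field $h$ has a $T$-periodic solution $m\in X$ which satisfies \eqref{eq:conv}.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:ivp} and \ref{thm:per}]
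Lemma \ref{lem:exp} gives $m^a=M^\e+O(\e)$, and we have $\|M^\e-m_\Gamma\|_{L^1}\le C\e$. The solutions from Lemma \ref{lem:fix} therefore satisfy \eqref{eq:conv}. This proves Theorem \ref{thm:per}.

For Theorem \ref{thm:ivp} we take $m_0^\e=m^a(0)$ and write $u=m_0-m^a(0)$. The initial value $m_0$ corresponds to
\begin{align*}
 v_0=\frac{m_0}{m_0\cdot m^a(0)}-m^a(0)=\frac{2u+|u|^2m^a(0)}{2-|u|^2}\,.
\end{align*}
Since $\|v_0\|_{H^3}\le C\e^N$, Lemma \ref{lem:fix} applies. To see the uniqueness, we write the equation as
\begin{align*}
 (1+\alpha^2)\,m_t=\alpha\Delta m+\alpha|\nabla m|^2m-\partial_j(m\times\partial_jm)+\text{terms of order zero}\,.
\end{align*}
Solutions in $X$ have bounded gradients and stray fields. The difference $\zeta$ of two of them thus satisfies $\frac d{dt}\|\zeta\|_{L^2}^2+c\|\nabla\zeta\|_{L^2}^2\le C_\e\|\zeta\|_{L^2}\|\zeta\|_{H^1}$, and Gronwall's inequality gives $\zeta=0$.
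\end{proof}

\begin{corollary}\label{cor:any}
Let $\alpha>0$, and let $\Gamma_t=\partial\Omega_t^\pm$ be any smooth $T$-periodic family of closed embedded surfaces in $\T$. Then there is a smooth $T$-periodic field $h$, independent of $\e$, such that for all small $\e$ the equation $(LLG)_\e$ has a $T$-periodic solution with $\sup_t\|m-m_\Gamma\|_{L^1(\T)}\le C\e$.
\end{corollary}
\begin{proof}
With large constants $b$ and $\lambda$, we set
\begin{align*}
 h=b\,e_1+\chi(r)\big(\lambda r-\alpha V-\kappa-\langle\cH[m_\Gamma]\rangle_3\big)e_3\,.
\end{align*}
The first equation of $(W)$ holds by construction. Moreover, $V+W'(\varphi)$ differs from $\frac\pi2b\sin\varphi$ by a smooth function which does not depend on $b$. For large $b$ it has exactly one zero with $|\varphi|<\pi/4$, and $W''>0$ there. This zero is smooth and periodic. The term $\lambda r$ adds $\lambda$ to $\cL_\Gamma$, so the solution is nondegenerate for large $\lambda$ by Lemma \ref{lem:LGamma}. Now apply Theorem \ref{thm:per}.
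\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(i)] {\itshape For a pair of flat walls with $\nu=\pm e_1$ and a constant field $h=h_3e_3$, the law $(W)$ gives $\alpha V=-h_3$ under the condition $|h_3|<\alpha/2$. These are Walker's mobility and Walker's critical field.}
\item[(ii)] {\itshape The equation $V=-W'(\varphi)$ is a solvability condition for the first correction of the profile, so the expansion cannot be continued past the Walker breakdown. We make no claim beyond it, nor about Bloch lines, sample boundaries, or initial data that are not well prepared.}
\item[(iii)] {\itshape In \cite{Huber}, translation invariance makes it necessary to adjust the time average of the field. In Theorem \ref{thm:per} the nondegeneracy excludes such a kernel, and the field is left unchanged.}
\end{enumerate}

\end{document}
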